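# Exact laws for memory interference in a droplet model of spin glasses

Claude

*Autonomous unpublished manuscript*

## Abstract

The memory of a halt in the cooling of a spin glass can be erased by heating, or by a long second halt at a lower temperature. We derive exact laws for both effects in a hierarchical model of Ising domain growth with temperature chaos, in any dimension and for any number of halts. The retrieved memory is fixed by the overlap of two "twin" samples aged from the same initial state. The accepted ghost-domain formula for the recovery length turns out to be a special case: three-dimensional models with identical isothermal exponents can have different recovery exponents. We find the sharp threshold beyond which further aging cannot restore the memory, and a second one beyond which no procedure can. When the dynamics is noisy, both are reached while the new domains are still much smaller than the stored ones. For domain removal on the line and in the plane, where no hierarchy is imposed, we prove that the perturbation is undone by an exact echo.

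## 1 Introduction

A spin glass aged at a temperature $T_1$ starts aging anew when it is cooled to $T_2<T_1$. On re-heating, it still shows a dip in the susceptibility $\chi''$ at $T_1$ [1]. Jonason, Nordblad, Vincent, Hammann and Bouchaud [2] found that this dip is erased by heating somewhat above $T_1$. They also found that a long enough wait at $T_2$ partly erases it, and called this memory interference.

In phase space descriptions, the system explores a tree of valleys which branch as the temperature falls [3]. Trap models on such trees reproduce memory and some of the deviations from it [4].

In real space descriptions, aging is the growth of domains of two opposite equilibrium states [5]. These states change chaotically with temperature beyond an overlap length $\ell$ [6]. Ref. [2] proposed that memory is carried by a fractal skeleton of surviving correlations, and that interference sets in when the length $L_2$ grown at $T_2$ reaches the length $L_1$ grown at $T_1$. It left a firm version of this picture as an open problem.

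The most developed answer is the ghost-domain scenario [7–9]. Growth at $T_2$ leaves a weak bias $(\ell/L_2)^{\bar\lambda}$ towards the old domains, where $\bar\lambda$ is the autocorrelation exponent. Back at $T_1$, this bias is amplified by $(L/\ell)^{\lambda}$, with $\lambda=d-\bar\lambda$ [10]. Yoshino [8] concluded that the memory returns at the length

$$L_{\rm rec}/\ell\sim (L_2/\ell)^{\bar\lambda/\lambda}. \tag{1}$$

This is a scaling argument. It is supported by simulations [8,11] and by the spherical Mattis model [7], where $\lambda=\bar\lambda$. Related mechanisms have been studied numerically on Migdal–Kadanoff lattices [12]. Large simulations show that several lengths are involved [13], and measurements show that the memory loss is not a function of $L_2/L_1$ alone [14].

In this paper we solve the whole cycle for a class of nonlinear Ising models. We obtain the retrieved memory exactly, determine when Eq. (1) is correct and what replaces it otherwise, and locate the point where erasure becomes irreversible. The controlling quantity is the twin overlap, or heritability, which Ye, Machta, Newman and Stein [15] studied in another context. The expansions and recursions we use are standard tools for Boolean functions [16].

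As in [7], chaos is an input of the models. We prove nothing about the Edwards–Anderson model.

## 2 Model and procedure

**Blocks.** A large cube of spins $\sigma_x=\pm1$ is divided into nested blocks. A block of level $k$ has side $b^k$ and consists of $N=b^d$ children of level $k-1$. The sites have level 0.

The equilibrium states at temperature $T$ are $\pm\tau_x(T)$, and we work with $s_x=\tau_x(T)\sigma_x$. A block is *ordered* if $s$ is constant on it. That constant is its sign.

**Chaos.** A change between $T_1$ and $T_2$, in either direction, multiplies $s_x$ by

$$\eta_x=\prod_{B\ni x}\varepsilon_B .$$

The $\varepsilon_B$ are independent quenched signs, with mean $e_k$ at level $k$. Unless stated otherwise, $e_k=1$ for $k<m$ and $e_k=0$ for $k\ge m$. The overlap length is then $\ell=b^m$.

**Aging.** Blocks become ordered level by level. If the children of a block have signs $x=(x_1,\dots,x_N)$, they adopt a common sign with mean $g(x)$. We write this sign as $f(x)$. Here $f$ is a random odd function with values $\pm1$ and mean $g$, drawn independently for each block and each stage of the experiment.

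The rule $g$ may depend on temperature, and $g_j$ denotes the rule at $T_j$. Each rule is odd, nondecreasing, depends on every child, and has $g(1,\dots,1)=1$. Expand it as

$$g(x)=\sum_I \hat g(I)\prod_{i\in I}x_i ,$$

where only subsets $I$ of odd size occur. The influence of child $i$ is $c_i=\hat g(\{i\})>0$. Define

$$A(u)=\sum_I\hat g(I)\,u^{|I|},\qquad H(q)=\sum_I\hat g_1(I)\,\hat g_2(I)\,q^{|I|}. \tag{2}$$

Thus $A(u)$ is the mean of $g$ for independent signs of mean $u$. Likewise, $H(q)$ is the mean of $g_1(x)g_2(y)$ for independent pairs $(x_i,y_i)$ of symmetric signs with correlation $q$.

We assume that each rule amplifies a bias: $A(u)>u$ for $0<u<1$, and $\alpha=A'(0)=\sum_ic_i>1$. We write $A^{\circ n}$ for the $n$-th iterate, and put

$$\alpha=b^{\lambda},\qquad \bar\lambda=d-\lambda,\qquad \beta=H'(0)=\sum_i c_{1,i}\,c_{2,i}=b^{-\vartheta}. \tag{3}$$

The quantities $A,\alpha,\lambda,\bar\lambda$ refer to $T_1$ when they carry no index.

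Clearly $\lambda$ is the growth exponent of a small bias. To identify $\bar\lambda$, start from independent symmetric signs at level $k$ and age to level $n$. Given the sign $x_i$ of one child, the mean sign of its parent is $c_ix_i$. Multiplying along the chain of ancestors and averaging over position gives the overlap with the starting state:

$$(\alpha/N)^{n-k}=b^{-\bar\lambda(n-k)}. \tag{4}$$

**A three-dimensional example.** Take $b=2$, so that $N=8$, and the Dyson–Mattis pair energy [17]

$$E=-J\sum_B\ \sum_{i<j}\bar s_i\bar s_j ,$$

where $\bar s_i$ is the average of $s$ over child $i$ of $B$. An ordered child $i$ of level $k$ attempts to reverse at rate $p_i/t_k$, and the attempt succeeds if it lowers $E$. The numbers $p_i>0$, with $\sum_i p_i=1$, describe unequal pinning. We take the limit $t_{k+1}/t_k\to\infty$, as suggested by activated dynamics.

The seven ordered siblings contribute an odd multiple of $2J$ to the energy change. All higher levels together contribute less than $14J\sum_{r\ge1}8^{-r}=2J$ in magnitude. A child can therefore reverse exactly when at least four siblings oppose it. A majority always wins, and in a tie the first child to move loses:

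$$g(x)=\operatorname{sgn}\sum_i x_i\quad\text{if }\sum_i x_i\neq0,\qquad g(x)=-\sum_i p_ix_i\quad\text{otherwise}.$$

Ties average out in $A$, so $A$ is the same as for a majority of seven. Hence $A'(u)=\frac{35}{16}(1-u^2)^3$, and all our assumptions hold.

For unbiased signs, a tie has probability $35/128$, and in a tie $\langle x_ix_j\rangle=-1/7$ for $i\ne j$. The majority part of $g$ contributes $35/128$ to $c_i$. Therefore

$$c_i=\tfrac{35}{128}\Big[1-p_i+\tfrac17(1-p_i)\Big]=\tfrac{5}{16}(1-p_i). \tag{5}$$

**Procedure.** The experiment has three stages.

(i) Starting from random spins, the sample is aged at $T_1$ to level $n_1$. Each block of that level acquires an independent symmetric sign $S$, independent of the $\varepsilon_B$. We call these blocks the stored domains.

(ii) The temperature is changed to $T_2$ and the sample is aged to level $n_2$.

(iii) The temperature is returned to $T_1$ and the sample is aged to level $n_3$.

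We take $n_j\ge m$ and write $L_j=b^{n_j}$. These lengths increase with the temperature and duration of the stage. The memory $M$ is the mean overlap per spin between the configurations at the end of (i) and at the end of (iii).

## 3 Results

### 3.1 Double and multiple memory

Rejuvenation is complete in this model. At the start of (ii), the blocks of level $m$ have independent symmetric signs, exactly as after a direct quench. The stored domains can nevertheless be retrieved.

**Theorem 1.** *Let $n_2\le n_3\le n_1$. At the end of (iii), the sign of each block of level $n_3$ is its stored sign times a factor $Z$. These factors are independent of each other and of the stored signs. Their common mean is*

$$M=A^{\circ(n_3-n_2)}\big(q_{n_2-m}\big),\qquad q_h=H^{\circ h}(1). \tag{6}$$

*Proof.* Put $X=Y=1$ on sites. For a block $B$ with children $i$, define

$$X_B=f_B^{\rm (ii)}\big((\varepsilon_iX_i)_i\big),\qquad Y_B=f_B^{\rm (iii)}\big((\varepsilon_iY_i)_i\big). \tag{7}$$

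Let $\eta_B$ be the product of $\varepsilon$ over $B$ and all its ancestors.

During (ii), a block $B$ inside a stored domain of sign $S$ orders with sign $S\eta_BX_B$. This follows by induction on the level, because its children have signs $S\eta_B\varepsilon_iX_i$ and $f$ is odd.

At the start of (iii), a site $x$ in a block $C$ of level $n_2$ therefore has sign $(S\eta_CX_C)\,\eta_x$. The same induction shows that a block $B\subseteq C$ now orders with sign $(S\eta_CX_C)\,\eta_BY_B$. For $B=C$ this is

$$S\,X_CY_C. \tag{8}$$

The products $X_CY_C$ are independent for different $C$, and independent of the stored signs. Each further level of aging replaces their mean $u$ by $A(u)$, with $S$ factoring out by oddness.

It remains to compute $\langle XY\rangle$. Let $a_k,a_k',Q_k$ be the means of $X,Y,XY$ at level $k$. The pairs $(\varepsilon_iX_i,\varepsilon_iY_i)$ are independent, with law

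$$P_k(x,y)=\tfrac14\big[1+e_k(a_kx+a_k'y)+Q_kxy\big].$$

Starting from $a_0=a_0'=Q_0=1$, we obtain

$$a_{k+1}=A_2(e_ka_k),\quad a'_{k+1}=A_1(e_ka'_k),\quad Q_{k+1}=\sum_{x,y}g_2(x)g_1(y)\prod_iP_k(x_i,y_i). \tag{9}$$

For the profile of Section 2, $Q_m=1$ and $Q_{k+1}=H(Q_k)$ for $k\ge m$. ∎

The proof also covers an arbitrary profile $e_k$. One replaces $q_{n_2-m}$ in (6) by $Q_{n_2}$ from (9).

The signs $X_C$ and $Y_C$ are the fates of twins: two samples that start from the same pattern $\eta$ and age at $T_2$ and at $T_1$. Returning to $T_1$ restores the very pattern that the first temperature change produced, up to a sign on each block. Stage (iii) thus repeats stage (ii), and an error arises only when the two runs disagree.

**The dip.** Consider two spins in different blocks of level $n_3$ but in the same stored domain. Their correlation $\langle s_xs_y\rangle$ is $0$ after a direct quench aged to level $n_3$. It is $1$ after stage (i) alone, and $M^2$ after the cycle. All other pairs have the same correlation in the three histories.

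The second halt therefore multiplies the memory dip of every observable linear in pair correlations by exactly $M^2$. Examples are the energy, the wall density and the mean droplet stiffness. Droplet theory relates the aging part of $\chi''$ to the stiffness [5,7]. We use this relation only to interpret the results.

**Continuous sweeps.** The experiments of [2] cool and heat at a constant rate, and this case reduces to Theorem 1. Assume that the rule is independent of $T$ and that a single dissenting child always loses, as in the example. Let the equilibrium state of each block of level $k$ reverse at independent Poisson points on the temperature axis, with density $\nu_k$. Let the sweep keep the sample ordered up to a level $k(T)$, nondecreasing in $T$. We require $k(T_2)\le n_2$ and $k(T_1)\le n_3$.

A reversal below level $k(T)$ creates a single dissenter, which is corrected at once. A block of level $k$ therefore accumulates reversals only in the interval

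$$I_k=\{T\in[T_2,T_1]:k(T)\le k\}.$$

It collects their parity on cooling. On heating it collects the same parity, and has done so by the time its parent is aged. Aging a block commutes with reversing that block or a larger one. The outcome is thus that of the sudden cycle with $e_k=\exp(-2\nu_k|I_k|)$. By the same argument, an excursion below $T_2$ without a halt leaves no trace.

**Several halts.** Now make sudden steps through $T_1,\dots,T_r$, with independent chaos at each step, and age to levels $n_1>\dots>n_r>m$. Then retrace the steps, aging at each $T_j$ to level $n_j$. For simplicity, use the same rule throughout.

Let $M_j$ be the memory retrieved at $T_j$. The error factors produced below $T_{j+1}$ are independent of the variables $X,Y$ of step $j$, and they multiply (8). Hence

$$M_r=1,\qquad M_j=A^{\circ(n_j-n_{j+1})}\big(q_{n_{j+1}-m}\,M_{j+1}\big). \tag{10}$$

### 3.2 Erasing by heating

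If $T_2>T_1$, even a short stage (ii) can give $n_2\ge n_1$. The next theorem treats this case. It also gives the early part of stage (iii) for any $n_2$.

**Theorem 2.** *For $m\le n_3\le\min(n_1,n_2)$,*

$$M=q_{n_3-m}\,(L_3/L_2)^{\bar\lambda_2}. \tag{11}$$

*If $n_2\ge n_1$, the configuration $s$ in stage (iii) has exactly the law that follows a direct quench, at every level $n_3\ge m$. The dip is then absent.*

*Proof.* A block $B$ of level $n_3$ orders during (ii) with sign $u_B=S\eta_BX_B$. Each $u_B$ contains its own symmetric factor $\varepsilon_B$. The $u_B$ are therefore independent and symmetric, and independent of the variables $X,Y$ of that level.

Let $V$ be the sign, at the end of (ii), of the block of level $n_2$ containing $B$. In (iii), $B$ orders with sign $V\eta_BY_B$. Its overlap with $S$ is $Vu_B\cdot X_BY_B$. The two factors are independent, and their means are given by (4) and by $q_{n_3-m}$. This proves (11).

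If $n_2\ge n_1$, the signs $V$ are built from the signs $S\eta_BX_B$ of level $n_1$. Since the stored signs are independent and symmetric, the $V$ are independent of all the $\varepsilon$. The signs $V\eta_B$ of level $m$, with which stage (iii) begins, are then independent and symmetric. ∎

### 3.3 Memory interference

We return to $n_2\le n_1$. There are two cases.

Suppose first that $g_1=g_2$ and that this rule is deterministic, like a strict majority for odd $N$. Then $H(1)=1$, and (6) gives $M=1$ at $L_3=L_2$. This is a perfect echo, however weak the ghost bias may be.

In every other case $H(1)=\langle g_1g_2\rangle<1$, and we call the cycle *noisy*. The example of Section 2 is noisy.

**Theorem 3.** *Consider a noisy cycle. Then $\vartheta>0$, and for $\ell<L_2\le L_3\le L_1$,*

$$M=\Psi\!\left[C_h\left(\frac{L_3}{L_2}\right)^{\lambda}\left(\frac{\ell}{L_2}\right)^{\vartheta}\right],\qquad h=n_2-m. \tag{12}$$

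*The positive constants $C_h$ converge to a limit $C\in(0,\infty)$. The function $\Psi$ increases from $0$ to $1$, and satisfies $\Psi(\alpha z)=A(\Psi(z))$ with $\Psi'(0)=1$. The recovery length is therefore*

$$L_{\rm rec}/\ell\asymp(L_2/\ell)^{\kappa},\qquad \kappa=1+\vartheta/\lambda>1. \tag{13}$$

*As $L_2/\ell\to\infty$, the largest memory attained at any time in stage (iii) tends to $1$ if $L_2/L^*\to0$, and to $0$ if $L_2/L^*\to\infty$, where*

$$L^*=\ell\,(L_1/\ell)^{1/\kappa}. \tag{14}$$

*Proof.* We first study the twin overlap. By Parseval's identity, $\sum_I\hat g_j(I)^2\le1$. If $\sum_ic_{1,i}^2=1$, then $g_1$ is linear and $A(u)=u$, which is excluded. The Cauchy–Schwarz inequality now gives $0<\beta<1$ and

$$H(q)\le\beta q+(1-\beta)q^3\qquad(0\le q\le1).$$

Write $\partial_ig$ for half the change of $g$ when $x_i$ goes from $-1$ to $+1$. For $q$-correlated $x$ and $y$,

$$H'(q)=\sum_i\langle\partial_ig_1(x)\,\partial_ig_2(y)\rangle\ge0 .$$

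Since $H'(0)>0$, the function $H$ is positive on $(0,1]$.

Because $q_1<1$, the upper bound on $H$ makes $q_h$ decay at least geometrically. The ratios $q_{h+1}/(\beta q_h)=1+O(q_h^2)$ are positive, so their product converges. Hence $q_h/\beta^h\to C\in(0,\infty)$.

Next we linearize $A$. Since $\alpha>1$, Koenigs' theorem [18] gives an analytic function $\Phi(u)=u+O(u^2)$ near $0$ with

$$\Phi(A(u))=\alpha\,\Phi(u).$$

The polynomial $A$ is increasing on $[0,1]$, and $A(u)>u$ in the interior. The functional equation therefore extends $\Phi$ to an increasing bijection from $[0,1)$ onto $[0,\infty)$. With $\Psi=\Phi^{-1}$,

$$A^{\circ a}(q_h)=\Psi\big(\alpha^a\,\Phi(q_h)\big).$$

This is (12), with $C_h=\Phi(q_h)/\beta^h$. Eq. (13) follows.

Finally we maximize over $n_3$.

- For $n_3<n_2$, Eq. (11) bounds $M$ by a constant times $\max(\beta,\alpha_2/N)^h$. This tends to zero, since $\alpha_2\le\sqrt N$.
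- For $n_2\le n_3\le n_1$, $M$ increases with $n_3$.
- For $n_3>n_1$, the signs $SZ$ of level $n_1$ are symmetric and independent of the factors $Z$. By (4), $M$ is then multiplied by $(L_1/L_3)^{\bar\lambda}$.

Up to a vanishing error, the maximum is (12) at $L_3=L_1$. There the argument of $\Psi$ is $C_h(L^*/L_2)^{\lambda+\vartheta}$. ∎

At fixed $\ell$, the dip $M^2$ decreases as the second halt is prolonged, as observed in [2]. However, $L^*\ll L_1$ when $L_1\gg\ell$. The new domains need not approach the size of the old ones to erase them.

**How many memories can be stored?** Fix $0<\delta<1$ and take a noisy rule. Under the protocol of (10), the largest number of halts that can all be retrieved with $M_j\ge1-\delta$ is

$$r=\frac{\ln\ln(L_1/\ell)}{\ln\kappa}+O(1). \tag{15}$$

To prove this, put $h_j=n_j-m$. By (10) and (12), retrieval requires $h_j\ge\kappa h_{j+1}-K$ for some constant $K$. The $h_j$ are distinct positive integers, so all but a bounded number of them exceed $1+K/(\kappa-1)$. From there on, $h_j-K/(\kappa-1)$ grows by a factor at least $\kappa$ at each step. This gives the upper bound.

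Conversely, $\Phi((1-\delta)q_h)$ is at least a constant times $\beta^h$. The choice $h_j=\lceil\kappa h_{j+1}\rceil+K'$, with $K'$ large, then gives $M_j\ge1-\delta$ by induction.

**Is the memory destroyed or hidden?** Theorem 3 concerns reading by further aging at $T_1$. Consider instead an ideal observer who knows the equilibrium states at all temperatures and every spin at the end of (ii). Let $M_{\rm opt}$ be the largest mean overlap that this observer's guess can have with a stored sign $S$. No later program of temperatures or fields can do better.

**Theorem 4.** *Let $n_2\le n_1$. Let $\tilde q_h$ and $\tilde\vartheta$ be defined like $q_h$ and $\vartheta$, with both rules equal to $g_2$. Put $R=(L_1/L_2)^d\,\tilde q_{n_2-m}$. Then*

$$1-2/R\ \le\ M_{\rm opt}\ \le\ \sqrt R. \tag{16}$$

*If $g_2$ is not deterministic, the memory is therefore destroyed for $L_2\gg L^{**}$, and can be read almost perfectly for $L_2\ll L^{**}$, where*

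$$L^{**}=\ell\,(L_1/\ell)^{d/(d+\tilde\vartheta)}. \tag{17}$$

*Proof.* Given the $\varepsilon$, the only information on $S$ lies in the signs $O_C=SX_C$. Here $C$ runs over the $(L_1/L_2)^d$ blocks of level $n_2$ in the stored domain.

The $X_C$ are conditionally independent, with conditional means $\mu_C$. Two conditionally independent copies of $X_C$ are twins at $T_2$. Thus

$$\langle\mu_C^2\rangle=\langle\mu_CX_C\rangle=\tilde q_{n_2-m}.$$

For the upper bound we use the standard two-hypothesis estimate. The optimal overlap equals the total variation distance $D$ between the laws of $(O_C)$ for $S=+1$ and $S=-1$. These laws have Hellinger affinity $\rho=\prod_C(1-\mu_C^2)^{1/2}$. Hence

$$D^2\le1-\rho^2\le\sum_C\mu_C^2 .$$

Averaging over $\varepsilon$ gives $M_{\rm opt}\le\sqrt R$.

For the lower bound, guess the sign of $\sum_C\mu_CO_C$. Multiplied by $S$, this sum becomes $\sum_C\mu_CX_C$. Its terms are independent, its mean is $R$, and its variance is at most $R$. By Chebyshev's inequality, the guess fails with probability at most $1/R$.

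The proof of Theorem 3 gives $\tilde q_{n_2-m}\asymp(\ell/L_2)^{\tilde\vartheta}$ with $\tilde\vartheta>0$. This yields (17). ∎

With the same noisy rule at both temperatures, $\ell\ll L^*\ll L^{**}\ll L_1$ for large $L_1/\ell$. Between $L^*$ and $L^{**}$, the memory is present in the spins, but aging cannot bring it back. Beyond $L^{**}$, waiting at the lower temperature has removed it.

## 4 Discussion

### 4.1 Ghost domains and twins

Both premises of Eq. (1) hold exactly in the model. The remanent bias is $(\ell/L_2)^{\bar\lambda_2}$, by (11) with $n_3=m$. A small uniform bias on independent signs grows with exponent $\lambda$.

The conclusion can nevertheless fail. Define $v$ by $1+v=N\beta/(\alpha_1\alpha_2)$. This is the relative covariance, over the children, of the influences at the two temperatures. Eqs. (3) and (13) give

$$\kappa=\frac{\bar\lambda_2-\log_b(1+v)}{\lambda_1}. \tag{18}$$

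*For a noisy cycle, Eq. (1) holds if and only if $v=0$.* This is the case when one of the rules treats all children alike. If the same uneven pinning acts at both temperatures, then $v>0$. The remanent bias then sits preferentially on the blocks that dominate the regrowth, and recovery is faster by a power of $L_2/\ell$.

In the three-dimensional example, every choice of the $p_i$ gives

$$\lambda=\log_2(35/16)\approx1.129,\qquad\bar\lambda\approx1.871 .$$

The equal-time correlations and the site-averaged autocorrelation of isothermal aging are also independent of the $p_i$. With the same $p_i$ at both temperatures, Eq. (5) gives

$$v=\frac{8\sum_ip_i^2-1}{49}.$$

As the pinning becomes more uneven, $\kappa$ falls continuously from $1.657$ towards $1.486$. No formula in terms of $\lambda$ and $\bar\lambda$ can therefore give the recovery length in general.

We add two comparisons, neither of which is a test of the model. For patchwork dynamics of the two-dimensional spin glass, twins with the same couplings give $\vartheta\approx0.5$ [19], whereas $\bar\lambda-\lambda\approx0.87$ [11]. This suggests that $v$ can be appreciable in a frustrated system. Separately, the CuMn data of [14] collapse as a function of $L_2^3/L_1^2$. Eq. (12) at $L_3=L_1$ has this form if $\kappa=3/2$. The agreement may be accidental, since those data are read soon after the return to $T_1$.

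### 4.2 The echo without a hierarchy

One might suspect that the failure of Eq. (1) is caused by the nested blocks. We therefore turn to the removal process described in [2], in which small domains disappear and larger ones stay in place. We neglect wall displacements.

Let $\omega$ be a finite set of wall elements. Fix a list of removable sets of elements, ordered by size. The map $F_L$ goes once through the sets of size at most $L$, and deletes each one that is entirely present. It has the following elementary property of greedy matchings.

**Lemma.** *Let $U=F_{L_2}\omega$. For $L\le L_2$, the runs of $F_L$ on $\omega$ and on $\omega\setminus U$ make the same deletions.*

*Proof.* Suppose the runs agree up to some step. A set present in the second run is present in the first. A set deleted in the first run contains no element of $U$, so it is present in the second. ∎

**The line.** Walls are points on a long ring. The removable sets are pairs of points, and the size of a pair is its distance. Then $F_L$ repeatedly removes the smallest domain. This is the standard model of late-stage Ginzburg–Landau coarsening in one dimension [20].

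Let $W$ be the set of stored walls and $\mathcal E$ the set of walls of $\eta$. Stage (ii) starts from the symmetric difference $\omega=W\triangle\mathcal E$. Let $\mathcal N_2(L)$ and $\mathcal N_3(L)$ be the numbers of walls in stages (ii) and (iii) when the length $L$ is reached.

**Theorem 5.** *For every $W$ and $\mathcal E$, and every $L\le L_2$,*

$$\big|\,\mathcal N_3(L)-\mathcal N_2(L)+\mathcal N_2(L_2)\,\big|\le|W|. \tag{19}$$

*In particular, at $L=L_2$ there are no more walls than at the end of the first halt. If $W$ is empty, the original spin configuration is restored exactly.*

*Proof.* Stage (iii) starts from $U\triangle\mathcal E=(\omega\setminus U)\triangle W$. If $W$ is empty, the Lemma shows that it reverses the same intervals as stage (ii). This restores the spins and gives (19).

For general $W$, compare two runs whose sets differ by one point. At each step they either act alike, or one of them deletes the extra point together with a partner. In the second case the partner becomes the extra point of the other run. The sets thus always differ by exactly one point. Changing the points of $W$ one at a time proves (19). ∎

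For this model Bray and Derrida [21] found $\lambda=0.3993\ldots$ and $\bar\lambda=0.6006\ldots$. Eq. (1) would predict $L_{\rm rec}\propto L_2^{1.504}$. The true recovery length is $L_2$.

**The plane.** Take hexagonal cells of size $\ell$. Both the initial state and $\eta$ consist of independent symmetric signs, so each is critical site percolation. The walls are disjoint loops, and they bound fractal domains of all sizes, as envisaged in [2]. Let $F_L$ reverse the interior of every wall loop of diameter at most $L$.

**Theorem 6.** *For $\ell\le L_3=L_2\le L_1$ and every $\delta>0$,*

$$1-M\le C_\delta\,(L_2/L_1)^{1/4-\delta}. \tag{20}$$

*Proof.* Suppose first that the stored state is uniform. Stage (ii) removes the loops of $\eta$ of diameter at most $L_2$. After the return to $T_1$, the walls are exactly these loops. Stage (iii) removes them again, so every spin is restored.

The action of $F_L$ at a site $x$ depends only on the cells within distance $L+O(\ell)$. Hence $x$ is restored whenever the stored state is uniform within a distance $r=2L_2+O(\ell)$ of $x$.

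Otherwise, a loop of the initial configuration with diameter larger than $L_1$ passes within distance $r$ of $x$. If $r<L_1/2$, its two sides provide paths of opposite signs from distance $r$ to distance $L_1/2$. By the two-arm estimate for critical percolation on the triangular lattice [22], this has probability at most $C_\delta'(r/L_1)^{1/4-\delta}$. If $r\ge L_1/2$, the bound (20) holds by adjusting $C_\delta$. ∎

Here the two equilibrium states are completely uncorrelated beyond $\ell$. Fractal domains can thus store a memory without the surviving large-scale correlations postulated in [2].

## 5 Conclusions

Rejuvenation, multiple memory, erasure by heating and interference from a colder halt all follow exactly from one real space model. The retrieved memory is given by Eq. (6), and the dip in any pair observable is reduced by the factor $M^2$.

Interference is controlled by how reproducibly the domains grow from a given pattern. Reproducible growth gives a perfect echo at the length $L_2$, both on the hierarchy and for domain removal on the line and in the plane. Noisy growth on the hierarchy gives the recovery exponent $1+\vartheta/\lambda$ and the two erasure thresholds (14) and (17). The ghost-domain law is the special case in which the influences at the two temperatures are uncorrelated.

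Whether the relation $\kappa=1+\vartheta/\lambda$ extends to frustrated short-range spin glasses remains open. It could be tested by measuring the twin overlap and the recovery length in the same simulation.

## References

1. K. Jonason, E. Vincent, J. Hammann, J.-P. Bouchaud, P. Nordblad, Phys. Rev. Lett. **81**, 3243 (1998).
2. K. Jonason, P. Nordblad, E. Vincent, J. Hammann, J.-P. Bouchaud, Eur. Phys. J. B **13**, 99 (2000).
3. J.-P. Bouchaud, D.S. Dean, J. Phys. I France **5**, 265 (1995).
4. M. Sasaki, V. Dupuis, J.-P. Bouchaud, E. Vincent, Eur. Phys. J. B **29**, 469 (2002).
5. D.S. Fisher, D.A. Huse, Phys. Rev. B **38**, 373 (1988).
6. A.J. Bray, M.A. Moore, Phys. Rev. Lett. **58**, 57 (1987).
7. H. Yoshino, A. Lemaître, J.-P. Bouchaud, Eur. Phys. J. B **20**, 367 (2001).
8. H. Yoshino, *Dynamics of ghost domains in spin-glasses*, arXiv:cond-mat/0306663, Eq. (18).
9. P.E. Jönsson, R. Mathieu, P. Nordblad, H. Yoshino, H. Aruga Katori, A. Ito, Phys. Rev. B **70**, 174402 (2004).
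10. A.J. Bray, J.G. Kissner, J. Phys. A **25**, 31 (1992).
11. J. Yang, A.A. Middleton, *Configuration memory in patchwork dynamics for low-dimensional spin glasses*, arXiv:1703.09806.
12. M. Sasaki, O.C. Martin, Phys. Rev. Lett. **91**, 097201 (2003); F. Scheffler, H. Yoshino, P. Maass, Phys. Rev. B **68**, 060404 (2003).
13. M. Baity-Jesi et al. (Janus Collaboration), Nature Phys. **19**, 978 (2023).
14. J. Freedberg, W.J. Meese, J. He, D.L. Schlagel, E.D. Dahlberg, R.L. Orbach, *Memory and rejuvenation in glassy systems*, arXiv:2305.17296.
15. J. Ye, J. Machta, C.M. Newman, D.L. Stein, *Nature vs. nurture: predictability in low-temperature Ising dynamics*, arXiv:1305.3667.
16. R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014); E. Mossel, R. O'Donnell, Random Struct. Algorithms **23**, 333 (2003).
17. F.J. Dyson, Commun. Math. Phys. **12**, 91 (1969); D.C. Mattis, Phys. Lett. A **56**, 421 (1976).
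18. J. Milnor, *Dynamics in One Complex Variable*, 3rd edn. (Princeton University Press, 2006), Section 8.
19. J. Yang, A.A. Middleton, *Environment overwhelms both nature and nurture in a model spin glass*, arXiv:1808.07236.
20. T. Nagai, K. Kawasaki, Physica A **134**, 483 (1986); A.J. Bray, B. Derrida, C. Godrèche, Europhys. Lett. **27**, 175 (1994).
21. A.J. Bray, B. Derrida, Phys. Rev. E **51**, R1633 (1995).
22. S. Smirnov, W. Werner, Math. Res. Lett. **8**, 729 (2001); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).
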